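\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\CZFP}{\mathsf{CZF}(\mathcal{P})}
\newcommand{\IKPP}{\mathsf{IKP}(\mathcal{P})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}
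\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}

\title{The Axiom of Constructibility and its consistency strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubarsky carried G\"odel's constructible universe $L$ over to intuitionistic set theory. Matthews and Rathjen showed that $L$ need not satisfy Exponentiation even when the universe satisfies $\CZFP$, which is $\CZF$ with Powerset. Relativizing to $L$ therefore does not determine the strength of $V=L$ over such theories. Wang determined it over $\CZF$ and left open the cases of $\CZFP$ and $\IKPP$. We settle both.

We prove in $\CZF^-$ that the full Kripke model over the binary tree satisfies $V=L$. It follows that $T+V=L$ is $\Pi_1$-conservative over $T$, hence equiconsistent with $T$, when $T$ is any of $\IKPP$, $\CZFP$, $\CZF$, $\mathsf{CZF+REA}$, $\mathsf{CZF+Sep}$ and $\IZF$. The proof builds on the shifted names with which Jeon and Hanson refuted the Axiom of Double Complement in this model.
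\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Lubarsky \cite{Lubarsky1993} began the intuitionistic study of the constructible hierarchy
\begin{equation*}
    L_\alpha=\bigcup_{\beta\in\alpha}\Def(L_\beta),\qquad L=\bigcup_{\alpha\in\Ord}L_\alpha .
\end{equation*}
He proved in $\IZF$ that $L$ satisfies $\IZF$ and the Axiom of Constructibility $V=L$. Matthews and Rathjen \cite{MatthewsRathjen} proved the same for intuitionistic Kripke--Platek set theory $\IKP$. Over these two theories, then, $V=L$ adds no consistency strength. The argument breaks down in between: Matthews and Rathjen also showed that $\CZFP$ does not prove Exponentiation in $L$.

This raises the question whether $T+V=L$ is equiconsistent with $T$ for theories $T\subseteq\CZFP$ that prove Exponentiation. Wang \cite{Wang} singles out three cases, namely $\IKPP$, $\CZF$ and $\CZFP$, and answers the question positively for $\CZF$. He builds, in the classical theory of bar induction, a realizability model with an $\omega$-sequence of incomparable ordinals. These code every subset of $\omega$ into $L$, which suffices because every set of his model is subcountable. Subcountability contradicts Powerset, so this model cannot serve for the other two cases. In \cite{WangPlump}, Wang uses incomparable ordinals to put the power set of one given set into the $L$ of a Heyting-valued model, but that construction starts from $\mathsf{ZFC}$. The classical evidence points to a negative answer in the presence of Powerset, as Rathjen \cite{Rathjen2020} showed that $\mathsf{KP}(\mathcal{P})+V=L$ is much stronger than $\mathsf{KP}(\mathcal{P})$.

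Our starting point is a construction of Jeon and Hanson \cite[\S5.2]{JeonHanson}, made for a different purpose. Working over $\mathsf{ZFC}$, they showed that the double complement of $\check V_\omega$ is a proper class in the Kripke model over the binary tree. Given a set of names, they move its members one step up the tree and collect them in a new name that is still empty at the root. Iterating this produces as many names as there are sets in the cumulative hierarchy, although each of these names has finite height at every node.

We show that names of this kind answer the question positively in both remaining cases. The new observation is that a name which is empty at a node offers no parameters there, so the operation $\Def$ can act on it in only countably many ways. A shifted name also has countably many separate components, and we use them to defeat these definitions one at a time. The argument needs no Powerset, choice or excluded middle. It therefore applies uniformly to many theories, and it gives conservativity for $\Pi_1$ sentences, which include all arithmetical sentences. The paper is arranged as follows:
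\begin{itemize}
    \item Section~\ref{Section:Prelim} fixes the theories and collects what we need about $L$ and about Kripke models.
    \item Section~\ref{Section:Independent} defines independent sets, and shows that $V=L$ holds if every set is an image of an independent set.
    \item Section~\ref{Section:Kripke} contains the main construction. We code arbitrary sets by shifted names, and prove in $\CZF^-$ that the Kripke model over the binary tree satisfies $V=L$.
    \item Section~\ref{Section:Meta} derives the conservativity and equiconsistency results.
\end{itemize}

\section{Preliminaries}\label{Section:Prelim}

\subsection{Set theories}
The theory $\CZF^-$ has intuitionistic logic and the axioms of Extensionality, Pairing, Union, Infinity, $\in$-induction, $\Delta_0$-Separation and Strong Collection. Adding Subset Collection gives $\CZF$. Adding Powerset ($\mathsf{Pow}$), which implies Subset Collection, gives $\CZFP$. Adding Full Separation ($\mathsf{Sep}$) to $\CZFP$ gives $\IZF$. We write $\mathsf{Exp}$ for Exponentiation. Our general reference is \cite{AczelRathjen}.

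An inhabited transitive set $R$ is \emph{regular} if for every $a\in R$ and every relation $S$ with $\forall x\in a\,\exists y\in R\,(x\mathrel{S}y)$, there is $b\in R$ such that
\begin{equation*}
    \forall x\in a\,\exists y\in b\,(x\mathrel{S}y)\quad\text{and}\quad\forall y\in b\,\exists x\in a\,(x\mathrel{S}y).
\end{equation*}
By Strong Collection, the same then holds for class relations $S$. The Regular Extension Axiom $\mathsf{REA}$ says that every set belongs to a regular set.

$\IKP$ is $\CZF^-$ with Strong Collection weakened to $\Delta_0$-Collection. $\IKPP$ adds Powerset to $\IKP$, and treats $\forall x\subseteq a$ and $\exists x\subseteq a$ as bounded quantifiers in Separation and Collection. It is a subtheory of $\CZFP$ \cite[\S3]{MatthewsRathjen}. A \emph{$\Pi_1$ sentence} is one of the form $\forall\vec x\,\phi(\vec x)$ where $\phi$ is $\Delta_0$. The next theorem is used only to transfer our results to $\IKP$ and $\IKPP$.

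\begin{theorem}[Rathjen \cite{Rathjen2012}]\label{Theorem:Rathjen}
    $\CZF^-$ is conservative over $\IKP$ for $\Pi_2$ sentences, and $\CZFP$ is conservative over $\IKPP$ for $\Pi_2^{\mathcal P}$ sentences. In particular, both extensions are conservative for $\Pi_1$ sentences.
\end{theorem}

We argue in $\CZF^-$ unless we say otherwise. We write $a^+$ for $a\cup\{a\}$, and $\tv{\phi}$ for $\{0\mid\phi\}$ when $\phi$ is $\Delta_0$.

\subsection{The constructible hierarchy}
For a set $X$, let $\Def(X)$ be the set of all sets
\begin{equation*}
    \{x\in X\mid \langle X,\in\rangle\models\phi(x,z_1,\dots,z_n)\},
\end{equation*}
where $n\in\omega$, $\phi$ is a formula, and $z_1,\dots,z_n\in X$. The case $n=0$ is allowed. This operation is available already in $\IKP$; see \cite{Lubarsky1993,MatthewsRathjen}. Fix a primitive recursive list $\langle\phi_j\mid j\in\omega\rangle$ of the formulas with no free variable other than $x$, and put
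\begin{equation*}
    \df_j(X)=\{x\in X\mid\langle X,\in\rangle\models\phi_j(x)\}.
\end{equation*}
It is convenient to index the hierarchy by arbitrary sets. For every set $a$, define by $\in$-recursion
\begin{equation*}
    L_a=\bigcup_{b\in a}\Def(L_b).
\end{equation*}

\begin{lemma}[$\CZF^-$]\label{Lemma:BasicL}\leavevmode
\begin{enumerate}
    \item $L_a$ is transitive, $L_a\subseteq\Def(L_a)$, and $L_a\in\Def(L_a)$.
    \item $L_{\bigcup A}=\bigcup_{a\in A}L_a$ and $L_{a^+}=\Def(L_a)$.
    \item $L_a=L_{\rk a}$, where $\rk a=\bigcup_{b\in a}(\rk b)^+$. Hence $L_a\subseteq L$ for every set $a$.
    \item If $y\in\Def(L_b)$, then $b$ is inhabited or $y=\df_j(L_b)$ for some $j\in\omega$.
    \item $L_1=1$, and for each $j$ either $\df_j(1)=0$ or $\df_j(1)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
    (1) Every transitive $X$ satisfies $X\subseteq\Def(X)$ and $X\in\Def(X)$, and then $\Def(X)$ is transitive. The claim follows by $\in$-induction.

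    (2) This follows from the definition and (1).

    (3) By (2) and $\in$-induction, $L_{\rk a}=\bigcup_{b\in a}\Def(L_{\rk b})=L_a$. The set $\rk a$ is an ordinal.

    (4) The number of parameters in a definition of $y$ is a natural number, so it is zero or positive. If it is positive, then $L_b$ is inhabited, and so is $b$.

    (5) We have $L_1=\Def(0)=\{0\}$. Satisfaction in the one-element structure $\langle 1,\in\rangle$ is decidable, by induction on formulas.
\end{proof}

\subsection{The Kripke model over the binary tree}\label{Subsection:Kripke}
We use the Kripke models of Lubarsky \cite{Lubarsky2005,HendtlassLubarsky}, as developed over $\CZF^-$ in \cite[\S4.1]{JeonHanson}. Throughout the paper, $\PP=2^{<\omega}$ is ordered by extension, $\bot$ is the empty sequence, and $|p|$ is the length of $p$.

The classes $V^\PP(p)$ of \emph{names at $p$} are generated inductively. A function $x$ with domain $\{q\mid q\ge p\}$ is a name at $p$ if each $x(q)$ is a set of names at $q$, and $y|r\in x(r)$ whenever $y\in x(q)$ and $q\le r$. Here $y|r$ is the restriction of $y$ to the nodes $\ge r$. Names at $\bot$ are called \emph{global}. Atomic formulas are forced according to
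\begin{equation*}
    p\Vdash x\in y\iff x|p\in y(p),\qquad\qquad p\Vdash x=y\iff x|p=y|p.
\end{equation*}
No node forces falsity. The clauses for $\land$, $\lor$ and $\exists$ are evaluated at $p$, and those for $\to$ and $\forall$ range over all $q\ge p$. We write $V^\PP\models\phi$ for $\bot\Vdash\phi$.

\begin{theorem}[{\cite[\S4.1]{JeonHanson}}]\label{Theorem:Soundness}
    Let $T$ be $\CZF^-$ together with any selection from Subset Collection, $\mathsf{Pow}$ and $\mathsf{Sep}$. If $T$ proves a sentence $\phi$, then $T$ proves $V^\PP\models\phi$.
\end{theorem}

Forced equality at $p$ is identity of names at $p$. So if $F$ is an operation that $\CZF^-$ proves to be total, then for each $a\in V^\PP(p)$ exactly one name at $p$ is forced to be $F(a)$, and this name commutes with restriction. For instance, we write $\op(u,v)$ for the name of the ordered pair. A statement $p\Vdash F(a)\in G(b)$ thus asserts membership between two sets that are definable from $p$, $a$ and $b$. By Replacement, such statements may be used in Separation.

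The global name $\check a$ is given by $\check a(p)=\{\check b|p\mid b\in a\}$.

\begin{lemma}[$\CZF^-$]\label{Lemma:Check}
    If $\phi$ is $\Delta_0$, then $p\Vdash\phi(\check a_1,\dots,\check a_n)$ if and only if $\phi(a_1,\dots,a_n)$. In particular, $\check\omega$ is the $\omega$ of $V^\PP$.
\end{lemma}
\begin{proof}
    By $\in$-induction on $a$, the equation $\check a|p=\check b|p$ implies $a=b$. This gives the atomic cases. The other cases follow by induction on $\phi$, simultaneously for all $p$, because the members of $\check a$ at any node are the restrictions of the names $\check b$ with $b\in a$. Finally, $x=\omega$ is equivalent to a $\Delta_0$ formula.
\end{proof}

\section{Independent sets}\label{Section:Independent}

Passing from $a$ to $L_a$ usually loses information. In this section we isolate a situation in which it does not. The plan is the one used in \cite{Wang}: code a membership relation by incomparable sets, and then collapse it inside $L$. The difference is that our index set is arbitrary, and we do not know beforehand that it belongs to $L$.

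\begin{definition}
    A set $A$ is \emph{independent} if for all $a,b,c\in A$,
    \begin{equation*}
        L_a\subseteq L_b\cup L_c\implies a=b\ \lor\ a=c.
    \end{equation*}
\end{definition}

\begin{theorem}[$\CZF^-$]\label{Theorem:IndependentToL}
    If every set is a surjective image of an independent set, then $V=L$.
\end{theorem}

We need two lemmas, one for each step of the plan.

\begin{lemma}[$\CZF^-$]\label{Lemma:Decoding}
    Let $A_0$ and $A_1$ be disjoint subsets of an independent set.
    \begin{enumerate}
        \item The set $\{L_a\mid a\in A_i\}$ belongs to $\Def(L_{A_i})$ for $i=0,1$.
        \item Let $S\subseteq A_0\times A_1$ and $B=\{a\cup b\mid\langle a,b\rangle\in S\}$. For $a\in A_0$ and $b\in A_1$,
        \begin{equation*}
            \langle a,b\rangle\in S\iff\exists z\in L_B\,(L_a\cup L_b\subseteq z).
        \end{equation*}
    \end{enumerate}
\end{lemma}
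\begin{proof}
    (1) Call $u\in L_{A_i}$ \emph{maximal} if $\forall v\in L_{A_i}\,(u\subseteq v\to u=v)$. Since $L_{A_i}$ is transitive, the set of maximal elements is definable over it. We show that this is the required set.

    Each $L_a$ with $a\in A_i$ belongs to $L_{A_i}$, and each member of $L_{A_i}$ is included in such an $L_a$. Hence every maximal element has the form $L_a$ with $a\in A_i$. Conversely, let $a\in A_i$ and $L_a\subseteq v\in L_{A_i}$. Take $b\in A_i$ with $v\subseteq L_b$. Independence gives $a=b$, so $v=L_a$.

    (2) If $\langle a,b\rangle\in S$, take $z=L_{a\cup b}=L_a\cup L_b$. Conversely, every $z\in L_B$ is included in $L_{a'}\cup L_{b'}$ for some $\langle a',b'\rangle\in S$. If $L_a\cup L_b\subseteq z$, then independence gives $a,b\in\{a',b'\}$. As $A_0$ and $A_1$ are disjoint, $a=a'$ and $b=b'$.
\end{proof}

\begin{lemma}[$\CZF^-$]\label{Lemma:Collapse}
    Let $U\in L_c$, and let $\pi$ be a function from $U$ onto a transitive set $X$. Suppose that the relation
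    \begin{equation*}
        u\mathrel{E}v\iff\pi(u)\in\pi(v)
    \end{equation*}
    on $U$ is defined by a $\Delta_0$ formula with parameters in $L_c$. Then $X\subseteq L$.
\end{lemma}
\begin{proof}
    Since $X$ is transitive and $\pi$ is onto, $\pi(v)=\{\pi(u)\mid u\mathrel{E}v\}$. Call a function $h$ an \emph{attempt} if its domain is a subset of $U$ closed under $E$-predecessors, and $h(v)=\{h(u)\mid u\mathrel{E}v\}$ for all $v\in\dom h$. This is a $\Delta_0$ condition with parameters in $L_c$. By $\in$-induction on $\pi(v)$, every attempt satisfies $h(v)=\pi(v)$ on its domain. So the attempts are exactly the restrictions of $\pi$ to sets closed under $E$-predecessors, and the union of a set of attempts is an attempt.

    Define by $\in$-recursion $d_y=c\cup\bigcup_{z\in y}d_z^{++++}$. We show by $\in$-induction on $y$ that if $\pi(v)=y$, then $y\in L$ and some attempt in $L_{d_y^{++++}}$ is defined at $v$.

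    Put $M=L_{d_y}$. It includes $L_c$, and by the inductive hypothesis it contains an attempt defined at $u$ for each $u\mathrel{E}v$. Let $h$ be the union of the attempts in $M$. Since $M$ is transitive, both $h$ and $y=\{h(u)\mid u\mathrel{E}v\}$ are definable subsets of $M$. Thus $v,y,h\in\Def(M)$, and in particular $y\in L$. It follows that $\langle v,y\rangle\in\Def^3(M)$. Therefore the attempt $h\cup\{\langle v,y\rangle\}$ belongs to $\Def^4(M)=L_{d_y^{++++}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:IndependentToL}]
    Every set belongs to a transitive set, so it suffices to show $X\subseteq L$ for transitive $X$. Take an independent set $A$ and a surjection from $A$ onto $X\times 2$. Let $A_i$ be the preimage of $X\times\{i\}$, and let $f\colon A\to X$ be the first coordinate of the surjection. Then $A_0$ and $A_1$ are disjoint, and $f$ maps each of them onto $X$. Put
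    \begin{align*}
        B_\in&=\{a\cup b\mid a\in A_0,\ b\in A_1,\ f(a)\in f(b)\},\\
        B_=&=\{a\cup b\mid a\in A_0,\ b\in A_1,\ f(a)=f(b)\},
    \end{align*}
    and let $U_i=\{L_a\mid a\in A_i\}$ and $c=\{A_0,A_1,B_\in,B_=\}$. By Lemma~\ref{Lemma:Decoding}(1), the sets $U_0$, $U_1$, $L_{B_\in}$ and $L_{B_=}$ all belong to $L_c$.

    The map $a\mapsto L_a$ is injective on $A$, so $\pi(L_a)=f(a)$ defines a surjection $\pi\colon U_0\to X$. For $u,v\in U_0$, Lemma~\ref{Lemma:Decoding}(2) shows that $\pi(u)\in\pi(v)$ is equivalent to
    \begin{equation*}
        \exists w\in U_1\,\bigl[\exists z\in L_{B_\in}(u\cup w\subseteq z)\ \land\ \exists z\in L_{B_=}(v\cup w\subseteq z)\bigr].
    \end{equation*}
    Lemma~\ref{Lemma:Collapse} now gives $X\subseteq L$.
\end{proof}

\section{Constructibility over the binary tree}\label{Section:Kripke}

The goal of this section is the main theorem.

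\begin{theorem}[$\CZF^-$]\label{Theorem:Main}
    In $V^\PP$, every set is a surjective image of an independent set. Hence $V^\PP\models V=L$.
\end{theorem}

We will attach a name to each set $x$ of the ground universe, in such a way that the level of $L$ indexed by this name determines $x$. We do this first at one prescribed node, and then at all nodes together. Within a forced formula, $L_a$, $\Def$ and $\df_j$ are always computed in $V^\PP$.

\subsection{Shifted names}
For names $a$ and $b$ defined at $p$, write
\begin{equation*}
    a\preceq_p b\iff p\Vdash L_a\in\Def(L_b).
\end{equation*}
The relation $\preceq_p$ is reflexive, and $a\preceq_p b$ implies $a\preceq_q b$ for $q\ge p$. By the definition of $L_b$,
\begin{equation}\label{Formula:Membership}
    p\Vdash L_a\in L_b\iff\exists b'\in b(p)\ (a\preceq_p b').
\end{equation}

\begin{lemma}\label{Lemma:Simulation}
    If $a\preceq_p b$, $q\ge p$ and $a'\in a(q)$, then $a'\preceq_q b'$ for some $b'\in b(q)$.
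\end{lemma}
\begin{proof}
    The node $q$ forces $L_{a'}\in L_a$ and $L_a\subseteq L_b$. Apply \eqref{Formula:Membership}.
\end{proof}

For $s\in\PP$ and $n\in\omega$, let $s*n$ be the sequence $s$ followed by $n$ zeros and a one. For fixed $s$, the nodes $s*n$ are pairwise incomparable proper extensions of $s$. The following operation is modelled on the successor step of the construction in \cite[\S5.2]{JeonHanson}. There the new members appear in one direction above the root, whereas we use infinitely many directions.

\begin{definition}
    Let $s\in\PP$, and let $\vec Z=\langle Z_n\mid n\in\omega\rangle$ be a sequence of sets of global names. The \emph{shifted name} $[\vec Z]_s$ is the global name given by
    \begin{equation*}
        [\vec Z]_s(p)=\{z|p\mid n\in\omega,\ s*n\le p,\ z\in Z_n\}.
    \end{equation*}
    We call $Z_n$ its \emph{$n$th component}. When we display only finitely many components, the others are empty.
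\end{definition}

The restriction of $[\vec Z]_s$ to $s*n$ depends only on $Z_n$, and $[\vec Z]_s(s)$ is empty. These two features give the two parts of the next lemma.

\begin{lemma}\label{Lemma:Shift}
    Let $a=[\vec Z]_s$ and $b=[\vec W]_s$, and suppose $a\preceq_s b$.
    \begin{enumerate}
        \item For every $n\in\omega$ and $z\in Z_n$, there is $z'\in W_n$ with $z\preceq_{s*n}z'$.
        \item There is $j\in\omega$ such that $s\Vdash L_a=\df_j(L_b)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For (1), apply Lemma~\ref{Lemma:Simulation} at $q=s*n$, where $b(q)=\{z'|q\mid z'\in W_n\}$.

    For (2), use Lemma~\ref{Lemma:BasicL}(4) inside $V^\PP$. Either $s$ forces that $b$ is inhabited, or $s$ forces $\exists j\in\omega\,(L_a=\df_j(L_b))$. The first is impossible since $b(s)$ is empty. In the second case, Lemma~\ref{Lemma:Check} shows that the witness is the check name of a natural number.
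\end{proof}

\subsection{Coding at one node}
The ground universe need not be classical, so we begin by coding its truth values. For $r\subseteq 1$, put
\begin{equation*}
    \ee_s(r)=\bigl[\{\check 0\mid 0\in r\},\ \{\check 0\mid 0\notin r\}\bigr]_s.
\end{equation*}

\begin{lemma}\label{Lemma:Truth}
    If $\ee_s(r)\preceq_s\ee_s(r')$, then $r=r'$.
\end{lemma}
\begin{proof}
    Lemma~\ref{Lemma:Shift}(1), applied to the two components, gives
    \begin{equation}\label{Formula:Truth}
        0\in r\to 0\in r'\qquad\text{and}\qquad 0\notin r\to 0\notin r'.
    \end{equation}
    It remains to assume $0\in r'$ and prove $0\in r$. Under this assumption, $s*0$ forces $\ee_s(r')=1$, and hence $L_{\ee_s(r')}=1$. By Lemma~\ref{Lemma:Shift}(2) and Lemma~\ref{Lemma:BasicL}(5), the node $s*0$ forces $L_{\ee_s(r)}=0$ or forces $L_{\ee_s(r)}=1$.

    Now $s*0$ forces $L_{\ee_s(r)}$ to be inhabited exactly when $0\in r$. So the first case gives $0\notin r$, which contradicts \eqref{Formula:Truth}. The second case gives $0\in r$.
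\end{proof}

We next define codes $\cc_s(x)$ for arbitrary sets. Component $0$ will list the codes of the members of $x$. From this component alone, $\cc_s(x)\preceq_s\cc_s(y)$ will yield $x=g_{s,j}(y)$ for one of countably many operations $g_{s,j}$. The other components record how these operations act on $x$. They imitate the reason why an elementary substructure that is definable without parameters must be the whole structure.

\begin{definition}\label{Definition:Code}
    We define the sequence of global names $\langle\cc_s(x)\mid s\in\PP\rangle$ by $\in$-recursion on $x$. Suppose that $\cc_t(w)$ is defined for all $w\in x$ and $t\in\PP$. For such $w$ and $t$, and for $r\subseteq 1$, let
    \begin{equation*}
        \kk_t(w,r)=\bigl[\{\cc_{t*0}(w)\},\ \{\ee_{t*1}(r)\}\bigr]_t.
    \end{equation*}
    Given $s$, define successively, for $j\in\omega$,
    \begin{align*}
        Z_0&=\{\cc_{s*0}(w)\mid w\in x\},\\
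        g_{s,j}(x)&=\bigl\{w\in x\bigm| s*0\Vdash L_{\cc_{s*0}(w)}\in\df_j(L_{[Z_0]_s})\bigr\},\\
        Z_{2j+1}&=\bigl\{\kk_{s*(2j+1)}\bigl(w,\tv{w\in g_{s,j}(x)}\bigr)\bigm| w\in x\bigr\},\\
        Z_{2j+2}&=\{\check 0\mid g_{s,j}(x)=x\}.
    \end{align*}
    Finally, put $\cc_s(x)=[\vec Z]_s$.
\end{definition}

Each $g_{s,j}(x)$ is a set by the remark following Theorem~\ref{Theorem:Soundness}, so the recursion can be carried out in $\CZF^-$. The names $[Z_0]_s$ and $\cc_s(x)$ have the same restriction to $s*0$. Therefore
\begin{equation}\label{Formula:g}
    g_{s,j}(x)=\bigl\{w\in x\bigm| s*0\Vdash L_{\cc_{s*0}(w)}\in\df_j(L_{\cc_s(x)})\bigr\}.
\end{equation}

\begin{proposition}\label{Proposition:Local}
    If $\cc_s(x)\preceq_s\cc_s(y)$, then $x=y$.
\end{proposition}
\begin{proof}
    We use $\in$-induction on $y$, for all $x$ and $s$ at once. The inductive hypothesis is that
    \begin{equation}\label{Formula:IH}
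        \cc_t(w)\preceq_t\cc_t(w')\implies w=w'
    \end{equation}
    for every $w'\in y$, every set $w$ and every $t\in\PP$. Assume $\cc_s(x)\preceq_s\cc_s(y)$.

    \emph{Step 1: $x\subseteq y$.} Let $w\in x$. Lemma~\ref{Lemma:Shift}(1), applied to component $0$, gives $w'\in y$ with $\cc_{s*0}(w)\preceq_{s*0}\cc_{s*0}(w')$. Then $w=w'$ by \eqref{Formula:IH}.

    \emph{Step 2: $x=g_{s,j}(y)$ for some $j$.} By Lemma~\ref{Lemma:Shift}(2), fix $j$ such that $s\Vdash L_{\cc_s(x)}=\df_j(L_{\cc_s(y)})$. For $w\in y$ we have
    \begin{align*}
        w\in g_{s,j}(y)
        &\iff s*0\Vdash L_{\cc_{s*0}(w)}\in L_{\cc_s(x)}&&\text{by \eqref{Formula:g}}\\
        &\iff\exists w'\in x\ \bigl(\cc_{s*0}(w)\preceq_{s*0}\cc_{s*0}(w')\bigr)&&\text{by \eqref{Formula:Membership}}\\
        &\iff w\in x.
    \end{align*}
    The last equivalence uses reflexivity and \eqref{Formula:IH}, which applies to $w'\in x$ by Step~1. Both $x$ and $g_{s,j}(y)$ are subsets of $y$, so they are equal.

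    \emph{Step 3: $g_{s,j}(x)=x$.} Let $w\in x$, and put $t=s*(2j+1)$ and $r=\tv{w\in g_{s,j}(x)}$. Lemma~\ref{Lemma:Shift}(1), applied to component $2j+1$, gives $w'\in y$ such that
    \begin{equation*}
        \kk_t(w,r)\preceq_t\kk_t(w',r'),\qquad\text{where }r'=\tv{w'\in g_{s,j}(y)}.
    \end{equation*}
    Applying the same lemma to these two shifted names, we obtain
    \begin{equation*}
        \cc_{t*0}(w)\preceq_{t*0}\cc_{t*0}(w')\qquad\text{and}\qquad\ee_{t*1}(r)\preceq_{t*1}\ee_{t*1}(r').
    \end{equation*}
    Hence $w=w'$ by \eqref{Formula:IH}, and $r=r'$ by Lemma~\ref{Lemma:Truth}. Since $w'=w\in x=g_{s,j}(y)$, we have $r'=1$. So $r=1$, which says that $w\in g_{s,j}(x)$.

    \emph{Step 4: $g_{s,j}(y)=y$.} By Step~3, component $2j+2$ of $\cc_s(x)$ is inhabited. By Lemma~\ref{Lemma:Shift}(1), so is component $2j+2$ of $\cc_s(y)$, and this means $g_{s,j}(y)=y$.

    Steps 2 and 4 together give $x=y$.
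\end{proof}

\subsection{Coding at every node}
Proposition~\ref{Proposition:Local} recovers $x$ from $\cc_s(x)$ only at the node $s$. We will therefore put together codes for all $s$, and we must prevent a code made for one node from being confused with a code made for another. Here we use a second feature of the names in \cite{JeonHanson}: however large their rank, their height at a node is bounded in terms of the length of that node.

A \emph{chain of length $n$ from $a$ at $p$} is a sequence $a_0,\dots,a_n$ of names at $p$ such that $a_0=a|p$ and $a_{i+1}\in a_i(p)$ for $i<n$. For a natural number $m$, the longest chain from $\check m$ at any node has length $m$.

\begin{lemma}\label{Lemma:Chains}\leavevmode
\begin{enumerate}
    \item If $a\preceq_p b$ and there is a chain of length $n$ from $a$ at $p$, then there is one from $b$ at $p$.
    \item If $p\ge s$, then every chain from $\cc_s(x)$ at $p$ has length at most $|p|-|s|$.
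\end{enumerate}
\end{lemma}
\begin{proof}
    (1) This follows from Lemma~\ref{Lemma:Simulation} by induction on $n$.

    (2) Call a global name \emph{$s$-slow} if for each $p\ge s$, every chain from it at $p$ has length at most $|p|-|s|$. The name $\check 0$ is $s$-slow for all $s$. Suppose that every member of $Z_n$ is $(s*n)$-slow, for each $n$. The second term of a chain of positive length from $[\vec Z]_s$ at $p$ is $z|p$ for some $n$ with $s*n\le p$ and some $z\in Z_n$. The length of the chain is then at most $1+|p|-|s*n|\le|p|-|s|$. Thus $[\vec Z]_s$ is $s$-slow.

    It follows that $\ee_s(r)$ is $s$-slow, and that $\kk_t(w,r)$ is $t$-slow whenever $\cc_{t*0}(w)$ is $(t*0)$-slow. By $\in$-induction on $x$, the name $\cc_s(x)$ is $s$-slow for every $s$.
\end{proof}

We now mark each code with the length of its node. For a set $x$ and a node $s$ of length $m$, define global names $\dd_s(x)$ and $\mm(x)$ by
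\begin{equation*}
    \dd_s(x)=\bigl[\{\check m\},\ \{\cc_{s*1}(x)\}\bigr]_s,
    \qquad\qquad
    \mm(x)(p)=\{\dd_t(x)|p\mid t\in\PP\}.
\end{equation*}

\begin{lemma}\label{Lemma:Marked}
    If $\dd_t(x)\preceq_t\dd_s(y)$, then $s=t$ and $x=y$.
\end{lemma}
\begin{proof}
    Let $p=t*0$, so that $|p|=|t|+1$. Component $0$ provides a chain of length $|t|+1$ from $\dd_t(x)$ at $p$. By Lemma~\ref{Lemma:Chains}(1), there is a chain of the same length from $\dd_s(y)$ at $p$. Its second term comes from one of the two components of $\dd_s(y)$.

    If it comes from component $1$, then $s*1\le p$. By Lemma~\ref{Lemma:Chains}(2), the length of the chain is at most
    \begin{equation*}
        1+|p|-|s*1|=|t|-|s|<|t|+1,
    \end{equation*}
    which is absurd. So it comes from component $0$. Then $s*0\le t*0$, and the chain has length at most $|s|+1$. Hence $|t|\le|s|$, and therefore $s=t$.

    Lemma~\ref{Lemma:Shift}(1) now gives $\cc_{t*1}(x)\preceq_{t*1}\cc_{t*1}(y)$, and $x=y$ follows from Proposition~\ref{Proposition:Local}.
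\end{proof}

\begin{proposition}\label{Proposition:Global}
    Let $t$ be any node. If $t\Vdash L_{\mm(x)}\subseteq L_{\mm(y)}\cup L_{\mm(z)}$, then $x=y$ or $x=z$.
\end{proposition}
\begin{proof}
    We have $t\Vdash L_{\dd_t(x)}\in L_{\mm(x)}$. Hence $t\Vdash L_{\dd_t(x)}\in L_{\mm(y)}$ or $t\Vdash L_{\dd_t(x)}\in L_{\mm(z)}$. By \eqref{Formula:Membership}, there is $s$ such that $\dd_t(x)\preceq_t\dd_s(y)$ or $\dd_t(x)\preceq_t\dd_s(z)$. Apply Lemma~\ref{Lemma:Marked}.
\end{proof}

Names are themselves sets of the ground universe, so they too have codes. This is all we need to cover the sets of $V^\PP$.

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
    Let $x\in V^\PP(p)$. For $t\ge p$, put $I_t=\bigcup_{p\le q\le t}x(q)$, and define
    \begin{equation*}
        A(t)=\{\mm(y)|t\mid y\in I_t\},\qquad f(t)=\{\op(\mm(y)|t,\ y|t)\mid y\in I_t\}.
    \end{equation*}
    The sets $I_t$ increase with $t$, so $A$ and $f$ are names at $p$. Proposition~\ref{Proposition:Global}, applied at each $t\ge p$, shows that $p$ forces $A$ to be independent.

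    For $y\in I_t$ we have $y|t\in x(t)$, and conversely $x(t)\subseteq I_t$. So $p$ forces that $f$ is a relation with domain $A$ and range $x$. If $y,y'\in I_t$ and $\mm(y)|t=\mm(y')|t$, then $y=y'$ by Proposition~\ref{Proposition:Global}, and hence $y|t=y'|t$. Thus $p$ forces that $f$ is a function from $A$ onto $x$.

    This proves the first assertion. By Theorem~\ref{Theorem:Soundness}, we may apply Theorem~\ref{Theorem:IndependentToL} inside $V^\PP$, which gives $V^\PP\models V=L$.
\end{proof}

\section{Metamathematics of $V=L$}\label{Section:Meta}

Theorem~\ref{Theorem:Main} interprets $T+V=L$ in $T$ for every extension $T$ of $\CZF^-$ whose axioms pass to $V^\PP$. Theorem~\ref{Theorem:Soundness} already covers $\CZFP$. Before drawing conclusions, we check two more axioms.

\begin{proposition}[$\CZF^-$]\label{Proposition:Preservation}\leavevmode
\begin{enumerate}
    \item If $\mathsf{Exp}$ holds, then $V^\PP\models\mathsf{Exp}$.
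    \item If $\mathsf{REA}$ holds, then $V^\PP\models\mathsf{REA}$.
\end{enumerate}
\end{proposition}
\begin{proof}
    (1) Let $a,b\in V^\PP(p)$. For $q\ge p$, let $N_q$ consist of the functions $F$ on $\{\langle t,u\rangle\mid t\ge q,\ u\in a(t)\}$ such that $F(t,u)\in b(t)$ and $F(t',u|t')=F(t,u)|t'$ for $t'\ge t$. It is a set by $\mathsf{Exp}$. Each $F\in N_q$ gives a name $f_F$ at $q$, with
    \begin{equation*}
        f_F(t)=\{\op(u,F(t,u))\mid u\in a(t)\}.
    \end{equation*}
    Since forced equality is identity, these are exactly the names at $q$ that $q$ forces to be functions from $a$ to $b$. So $q\mapsto\{f_F\mid F\in N_q\}$ is a name for the set of all such functions.

    (2) Define recursively that $u$ is a \emph{prename} if each member of $u$ is a pair $\langle q,v\rangle$ with $q\in\PP$ and $v$ a prename. The truth value of this property is given by a recursion on transitive closures, so the prenames in any set form a set. A prename $u$ determines a global name by
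    \begin{equation*}
        \val(u)(t)=\{\val(v)|t\mid\langle q,v\rangle\in u,\ q\le t\}.
    \end{equation*}
    For a name $x$, define recursively $u_x=\{\langle q,u_y\rangle\mid q\in\dom x,\ y\in x(q)\}$. Induction on names shows that $\val(u_x)|p=x$ for $x\in V^\PP(p)$.

    Given $x$, take a regular set $R$ containing $\PP$, $2$ and $u_x$. As $2\in R$, it is closed under unordered and ordered pairs. Define a global name $\dot R$ by
    \begin{equation*}
        \dot R(t)=\{\val(u)|t\mid u\in R\text{ is a prename}\}.
    \end{equation*}
    It is forced to be transitive and inhabited, and to contain $x$ wherever $x$ is defined.

    To verify regularity, let $u\in R$ be a prename, and suppose $p\Vdash\forall y\in\val(u)\,\exists z\in\dot R\,(y\mathrel{S}z)$. Say that $\langle q,v'\rangle$ \emph{answers} $\langle q,v\rangle\in u$ if $v'\in R$ is a prename and, in case $p$ and $q$ are comparable, $\max(p,q)\Vdash\val(v)\mathrel{S}\val(v')$. Comparability is decidable, so every member of $u$ has an answer in $R$. By regularity, some $u'\in R$ consists of answers to members of $u$ and contains an answer to each of them. In particular, $u'$ is a prename. If $t\ge p$ and $q\le t$, then $p$ and $q$ are comparable and $\max(p,q)\le t$. It follows that
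    \begin{equation*}
        p\Vdash\forall y\in\val(u)\,\exists z\in\val(u')\,(y\mathrel{S}z)\ \land\ \forall z\in\val(u')\,\exists y\in\val(u)\,(y\mathrel{S}z).\qedhere
    \end{equation*}
\end{proof}

\begin{theorem}\label{Theorem:Conservative}
    Let $T$ be one of the following theories:
    \begin{enumerate}
        \item $\CZF^-$ together with any selection from $\mathsf{Exp}$, Subset Collection, $\mathsf{Pow}$, $\mathsf{Sep}$ and $\mathsf{REA}$;
        \item $\IKP$ or $\IKPP$.
    \end{enumerate}
    Then every $\Pi_1$ sentence provable in $T+V=L$ is provable in $T$.
\end{theorem}
\begin{proof}
    Suppose that $T+V=L$ proves $\forall\vec x\,\phi(\vec x)$, where $\phi$ is $\Delta_0$.

    In case (1), $T$ proves that $V^\PP$ satisfies each axiom of $T+V=L$, by Theorem~\ref{Theorem:Soundness}, Proposition~\ref{Proposition:Preservation} and Theorem~\ref{Theorem:Main}. Forcing is sound for intuitionistic logic, so $T$ proves $\bot\Vdash\forall\vec x\,\phi(\vec x)$. Specializing to check names and using Lemma~\ref{Lemma:Check}, we see that $T$ proves $\forall\vec x\,\phi(\vec x)$.

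    In case (2), let $T'$ be $\CZF^-$ or $\CZFP$, respectively. Then $T\subseteq T'$, so $T'$ proves the sentence by case (1). By Theorem~\ref{Theorem:Rathjen}, so does $T$.
\end{proof}

\begin{corollary}
    $\CZFP+V=L$ is equiconsistent with $\CZFP$, and $\IKPP+V=L$ is equiconsistent with $\IKPP$. More generally, for each $T$ in Theorem~\ref{Theorem:Conservative}, the theories $T$ and $T+V=L$ are equiconsistent and prove the same arithmetical and $\Pi^1_1$ sentences.
\end{corollary}
\begin{proof}
    The contradiction $\forall x\,\lnot(x=x)$ is a $\Pi_1$ sentence. The set $\omega$ and its arithmetic operations are characterized by $\Delta_0$ formulas. Hence each sentence $\forall X\subseteq\omega\,\psi(X)$ with $\psi$ arithmetical is equivalent over $\IKP$ to a $\Pi_1$ sentence.
\end{proof}

This does not conflict with Rathjen's theorem on $\mathsf{KP}(\mathcal P)+V=L$, because excluded middle fails in $V^\PP$. Indeed, our coding relies on names such as $\ee_s(1)$, which $s$ forces neither to be empty nor to be inhabited.

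Our argument concerns one particular model. It does not decide the following question, which comes from Lubarsky's work and is discussed in \cite[\S1]{MatthewsRathjen}.

\begin{question}
    Does $\IZF$ prove that every ordinal belongs to $L$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AczelRathjen}
P.~Aczel and M.~Rathjen, \emph{Constructive set theory}, book draft, 2010.

\bibitem{HendtlassLubarsky}
M.~Hendtlass and R.~S.~Lubarsky, \emph{Separating fragments of WLEM, LPO, and MP}, J. Symbolic Logic \textbf{81} (2016), 1315--1343.

\bibitem{JeonHanson}
H.~Jeon and J.~E.~Hanson, \emph{The Axiom of Double Complement and its opposites}, arXiv:2606.00861, 2026.

\bibitem{Lubarsky1993}
R.~S.~Lubarsky, \emph{Intuitionistic $L$}, in Logical Methods (Ithaca, NY, 1992), Birkh\"auser, 1993, 555--571.

\bibitem{Lubarsky2005}
R.~S.~Lubarsky, \emph{Independence results around constructive ZF}, Ann. Pure Appl. Logic \textbf{132} (2005), 209--225.

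\bibitem{MatthewsRathjen}
R.~Matthews and M.~Rathjen, \emph{Constructing the constructible universe constructively}, Ann. Pure Appl. Logic \textbf{175} (2024); arXiv:2206.08283.

\bibitem{Rathjen2012}
M.~Rathjen, \emph{From the weak to the strong existence property}, Ann. Pure Appl. Logic \textbf{163} (2012), 1400--1418.

\bibitem{Rathjen2020}
M.~Rathjen, \emph{Power Kripke--Platek set theory and the axiom of choice}, J. Logic Comput. \textbf{30} (2020), 447--457.

\bibitem{Wang}
S.~Wang, \emph{An equiconsistency proof for $\mathrm{CZF}+V=L$}, arXiv:2602.13917, 2026.

\bibitem{WangPlump}
S.~Wang, \emph{Some notes on plump ordinals}, preprint.

\end{thebibliography}

\end{document}
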